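\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Wt}{\widetilde{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Aut}{Aut}

\title[Homology of free $E_n$-algebras in tensor categories]{The homology of free $E_n$-algebras with coefficients in tensor categories}
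\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernard computed the homology of free $E_\infty$-algebras with twisted coefficients of rank one. We extend this computation to free $E_n$-algebras, $2\le n\le\infty$, in every Frobenius exact symmetric tensor category of characteristic $p$, with no assumption of semisimplicity or moderate growth. The homology is naturally the free commutative algebra on the nondecreasing composites of the functors $V\mapsto H_i(\Sigma_p;V^{\otimes p})$, applied for finite $n$ to a free restricted Lie algebra. The formula is the same at all primes.

For $n\geq3$ the hypothesis is optimal: the homology of the free $E_n$-algebra on $X$ is a functor of the homology of $X$ if and only if the category is Frobenius exact.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Operations on the homology of $E_n$-algebras are classified by the homology of free algebras. With twisted coefficients, this is the homology of configuration spaces with coefficients in tensor powers $V^{\otimes k}$, and the twisting determines how the symmetric group acts on these powers. In this paper we compute it when $V$ is an object of a general symmetric tensor category, and we determine exactly where such a computation is possible for $n\ge3$.

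\subsection{Overview of earlier results}
For ordinary mod $p$ coefficients, the answer is due to May for $n=\infty$ and to F.~Cohen for finite $n$ \cite{CLM}; see \cite[\S16]{GKRW} for a version with an extra grading. For $n=\infty$ and a vector space $V$, the answer was described as a representation of $GL(V)$ by Cohen--Hemmer--Nakano \cite{CHN} and by Touz\'e \cite{Touze}.

Bernard \cite{Bernard} extended May's theorem to the rank one coefficient systems $\F_\varphi$ given by a Picard groupoid $\mathsf G$ and a character $\varphi$ of $\Aut(\one_{\mathsf G})$. The main theorem there says that the homology of a free $E_\infty$-algebra is the free commutative algebra on the admissible composites of twisted Dyer--Lashof operations. In that setting every object is a sum of invertible ones, and $\Sigma_k$ acts on a tensor power of an invertible object by a character. For general objects, other modular representations occur, and the classical tools break down. For example, Etingof showed that Koszul complexes in the Verlinde category $\mathrm{Ver}_p$ need not be exact \cite{Etingof}.

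\subsection{Idea of setup}
Fix a field $\F$ of characteristic $p>0$. A \emph{coefficient category} is an $\F$-linear Grothendieck abelian category $\cC$ with a symmetric monoidal structure which is linear, exact and preserves sums in each variable. It is \emph{locally finite} if every object is the union of its subobjects of finite length, and such objects are closed under $\otimes$. By a \emph{symmetric tensor category} we mean a rigid $\F$-linear abelian symmetric monoidal category whose objects have finite length and with $\operatorname{End}(\one)=\F$. Its ind-completion is a locally finite coefficient category.

Graded objects of $\cC$ are $\Z$-graded, obey the Koszul sign rule, and are regarded as complexes with zero differential. The shift $V[i]$ raises degrees by $i$. Let $S(V)=\bigoplus_k S^kV$, with $S^kV=(V^{\otimes k})_{\Sigma_k}$, be the free commutative algebra on $V$. The role of the Dyer--Lashof operations is played by the Tate homology functors
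\[
Q_iV=\widehat H_i(\Sigma_p;V^{\otimes p})[i].
\]
For $i\geq1$ this is ordinary group homology, and $Q_0V$ is the kernel of the norm $\nu\colon S^pV\to V^{\otimes p}$. For $I=(i_1,\dots,i_r)$ we put $Q_I=Q_{i_1}\cdots Q_{i_r}$. The empty sequence gives the identity functor.

\begin{defn}
A coefficient category is \emph{Frobenius exact} if all the functors $Q_i$ are exact on graded objects.
\end{defn}

The $Q_i$ are additive, so semisimple categories are Frobenius exact. For symmetric tensor categories this is the notion of Etingof--Ostrik \cite{EO} and Coulembier \cite{Coul}; see Section \ref{ss:frob}.

Let $\cO_n$ be the operad of singular chains on the little $n$-disks. The free $E_n$-algebra on a complex $X$ in $\cC$ is
\[
E_nX=\bigoplus_{k\geq0}E_n^kX,\qquad E_n^kX=\cO_n(k)\otimes_{\Sigma_k}X^{\otimes k}.
\]
As in \cite{Bernard}, we call $k$ the \emph{charge}. Let $T(U)$ be the tensor algebra, made into a Hopf algebra with $U$ primitive. Its primitives form the free restricted Lie algebra on $U$ (compare \cite{Fresse1,Etingof}). We put
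\[
\cL_nV=\bigl(\Prim T(V[n-1])\bigr)[1-n]\quad(n<\infty),\qquad \cL_\infty V=V.
\]
Charge on $\cL_nV$ is word length, and each $Q_i$ multiplies charge by $p$.

\subsection{Overview of results}

\begin{thm}\label{thm:main}
Let $\cC$ be a Frobenius exact coefficient category and let $2\le n\le\infty$. If $n<\infty$, assume that $\cC$ is locally finite. For every complex $X$ in $\cC$ there is a natural, charge-preserving isomorphism of algebras
\[
S\Bigl(\ \bigoplus_{r\geq0}\ \bigoplus_{0<i_1\le\dots\le i_r<(n-1)(p-1)}Q_{i_1}\cdots Q_{i_r}\,\cL_n(H_*X)\Bigr)\ \xrightarrow{\ \cong\ }\ H_*(E_nX).
\]
\end{thm}

\begin{thm}\label{thm:converse}
Suppose that $n=\infty$ and $\cC$ is any coefficient category, or that $3\le n\le\infty$ and $\cC$ is the ind-completion of a symmetric tensor category. Then $H_*(E_nX)$ is naturally isomorphic to a functor of $H_*X$ if and only if $\cC$ is Frobenius exact.
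\end{thm}

Bernard's basis theorem is the case of Theorem \ref{thm:main} in which $n=\infty$ and $\cC$ is the category of $\F_\varphi$-modules. We make this explicit, for every $n$, in Corollary \ref{cor:rankone}. Local finiteness is used only to prove surjectivity for finite $n$. We do not prove a converse for $n=2$. For $n=2$ one could also allow coefficients which are braided but not symmetric, and Remark \ref{rem:braided} shows that no theorem of this form holds in that generality.

The proof for $n=\infty$ uses no fibre functor and no information about which $\Sigma_p$-modules occur in $V^{\otimes p}$. Explicit Adem relations are therefore not available. We replace them by two estimates on the filtrations of the homology of $\Sigma_p\times\Sigma_p$ (Section \ref{s:DL}). One shows that the nondecreasing composites span, and the other that they are independent (Section \ref{s:infty}). The symmetry of $\Sigma_p\times\Sigma_p\le\Sigma_{p^2}$ is the classical source of Adem relations \cite{May}; see \cite{GL,Wilson} for treatments through the Tate construction. The use of transfers to wreath products follows Kahn--Priddy \cite{KP} and Kuhn \cite{Kuhn}. For finite $n$, a Hilton--Milnor argument reduces injectivity to the case $n=\infty$, and an iterated cobar construction gives a matching upper bound (Sections \ref{s:prim} and \ref{s:finite}).

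\subsection{Motivating examples}

\begin{exmp}
Let $\mathsf G$ be a Picard groupoid with $\Aut(\one_{\mathsf G})$ finite of order prime to $p$. The category of all functors from $\mathsf G$ to vector spaces, with Day convolution, is semisimple. Theorem \ref{thm:main} and the K\"unneth formula give the homology of free algebras with coefficients in any system on $\mathsf G$. For odd $p$ this includes the two-dimensional system attached to the alternating groups in \cite[\S1]{Bernard}.
\end{exmp}

\begin{exmp}
Let $p\geq5$ and let $V$ be the two-dimensional simple object of $\mathrm{Ver}_p$. Then $S^{p-1}V=0$, $S^{p-2}V\neq0$, $\Lambda^2V=\one$ and $\Lambda^3V=0$ \cite{EOV}. The $p$th extended power of the cone of $\mathrm{id}_V$ is acyclic. It has a filtration whose layers are the extended powers of $V$ and $V[1]$, and the objects $(S^{p-b}V\otimes\Lambda^bV)[b]$ for $0<b<p$. Hence $Q_1V\cong(S^{p-2}V)[1]\ne0$. With rank one coefficients, by contrast, $Q_i=0$ unless $i\equiv0,-1\pmod{p-1}$.
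\end{exmp}

\begin{exmp}
The theorem applies to representations of any affine group scheme in $\mathrm{Ver}_p$. Over an algebraically closed field, these account for all Frobenius exact categories of moderate growth \cite{CEO}. It also applies to semisimple categories of superexponential growth, such as the Delannoy category \cite{HSS}, which have no fibre functor to $\mathrm{Ver}_p$.
\end{exmp}

\section{Preliminaries}\label{s:prelim}

Since $\otimes$ is exact, the K\"unneth formula holds in $\cC$. We sometimes write morphisms using elements. For $G\le\Sigma_k$, let $D_GX$ be the homotopy orbits of $G$ on $X^{\otimes k}$, and put $D_k=D_{\Sigma_k}$. Thus $E^k_\infty=D_k$ and $D_{G\wr\Sigma_p}\simeq D_pD_G$. If $V$ is a graded object, then $H_*D_GV$ and $H_*E_n^kV$ have a second grading, by the degree in the resolution or in the operad. We call it the \emph{height}.

We write $\cores$ and $\tr$ for corestriction and transfer. They are induced by maps of complexes of modules over group algebras, so the usual identities, including the double coset formula, hold in $\cC$. We often use the following facts about Sylow subgroups.
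\begin{enumerate}[label=(S\arabic*)]
\item If $k>1$ is not a power of $p$, then some $\Sigma_a\times\Sigma_b$ with $a,b>0$ has index prime to $p$ in $\Sigma_k$.
\item If $k=pl$ is a power of $p$, then $\Sigma_l\wr\Sigma_p$ has index prime to $p$ in $\Sigma_k$.
\end{enumerate}

\subsection{Frobenius exactness}\label{ss:frob}
A short exact sequence $0\to V'\to V\to V''\to0$ gives a filtration of $V^{\otimes p}$ with extreme layers $V'^{\otimes p}$ and $V''^{\otimes p}$. The other layers are induced from the groups $\Sigma_a\times\Sigma_{p-a}$, $0<a<p$, which have order prime to $p$. Hence the $Q_i$ are additive, and there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to (Q_{i+1}V'')[-1]\to Q_iV'\to Q_iV\to Q_iV''\to\cdots .
\end{equation}
The $Q_i$ commute with filtered colimits. Up to shift, they are periodic in $i$ with period $2(p-1)$.

By \cite[Proposition 3.4]{CEO}, a symmetric tensor category is Frobenius exact in the usual sense if and only if either of the following equivalent conditions holds.
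\begin{enumerate}[label=(F\arabic*)]
\item $S^p(u)\neq0$ for every nonzero morphism $u\colon\one\to V$.
\item Some faithful exact linear symmetric monoidal functor to an abelian symmetric monoidal category splits all short exact sequences.
\end{enumerate}
Condition (F2) makes the additive functors $Q_i$ exact, and exactness passes to the ind-completion. Conversely, if $Q_0$ is exact, the exact sequence $0\to Q_0V\to S^pV\to V^{\otimes p}$ shows that $S^p$ preserves monomorphisms, which gives (F1). So our definition agrees with the usual one.

\emph{From here to the end of Section \ref{s:finite}, $\cC$ is Frobenius exact.}

\subsection{Tame functors}
Call a functor $F$ from complexes to graded objects \emph{tame} if it sends maps that are surjective on homology to epimorphisms, and maps that are injective on homology to monomorphisms. Let $Z\subseteq X$ be the cycles and $\overline X$ the quotient of $X$ by the boundaries. The map $Z\to\overline X$ factors through both $X$ and $H_*X$. So for tame $F$ we have natural identifications
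\begin{equation}\label{eq:tame}
F(X)=\operatorname{im}\bigl(F(Z)\to F(\overline X)\bigr)=F(H_*X).
\end{equation}
Every natural transformation between tame functors respects them.

\begin{lem}\label{lem:tame}
Let $C$ be a nonnegatively graded complex of projective $\F\Sigma_k$-modules, and let $F(X)=H_*(C\otimes_{\Sigma_k}X^{\otimes k})$. If $F$ preserves monomorphisms and epimorphisms of graded objects, then $F$ is tame. Moreover, \eqref{eq:tame} identifies the image of $H_*(C_{\le b}\otimes_{\Sigma_k}X^{\otimes k})$ with the part of $F(H_*X)$ of height at most $b$.
\end{lem}

\begin{proof}
The filtration by the $C_{\le b}$ gives a convergent spectral sequence with $E^2=F(H_*X)$. It collapses for $Z$ and for $\overline X$. The map $E^2(Z)\to E^2(X)$ is surjective, so it collapses for $X$ too. Hence $F(Z)\to F(X)$ is surjective on each stage of the filtration. Since $E^2(X)\to E^2(\overline X)$ is injective, so is $F(X)\to F(\overline X)$. This proves \eqref{eq:tame} and both assertions.
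\end{proof}

\begin{cor}\label{cor:tame}
All the functors $H_*D_k$ and $H_*D_pD_k$ are tame. In particular $S^k$ preserves monomorphisms and epimorphisms, and naturally
\begin{equation}\label{eq:Dp}
H_*D_pX=S^p(H_*X)\oplus\bigoplus_{i\geq1}Q_i(H_*X).
\end{equation}
\end{cor}

\begin{proof}
Lemma \ref{lem:tame} applies to $D_p$, because the $Q_i$ are exact and $S^p$ preserves monomorphisms and epimorphisms. If $H_*D_k$ is tame, it follows that $H_*D_pD_k$ is tame. Tameness passes to tensor products and retracts, so induction using (S1) and (S2) finishes the proof.
\end{proof}

\section{Dyer--Lashof operations}\label{s:DL}

For an $E_\infty$-algebra $A$, the structure map $D_pA\to A$ and \eqref{eq:Dp} give natural morphisms
\[
\theta\colon Q_i(H_*A)\to H_*A\qquad(i\geq0).
\]
For $i=0$ this is the restriction of the product to $Q_0\subseteq S^p$. Iterating, we get $\theta_I\colon Q_I(H_*A)\to H_*A$. In this section we study composites of two operations.

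Let $V$ be a graded object. Put $Y=V^{\otimes p}$, $M=Y^{\otimes p}$ and $B=H_*D_pV$, and let $B_{\le b}$ be the part of $B$ of height at most $b$. Let $\Gamma=\Sigma_p\wr\Sigma_p$. By Corollary \ref{cor:tame},
\[
H_*(\Gamma;M)=\bigoplus_{i\geq0}H_i(\Sigma_p;B^{\otimes p}),
\]
and this contains $Q_aQ_bV$ in height $a+pb$ for all $a,b\geq0$. Let $\Pi=\Sigma_p\times\Sigma_p\le\Gamma$, where the first factor permutes the copies of $Y$ and the second acts diagonally on them. View $\Sigma_{p^2}$ as acting on a square array. The transpose $w\in\Sigma_{p^2}$ normalizes $\Pi$ and exchanges its factors.

Let $\sE$ be a contractible simplicial set with free $\Sigma_p$-action, with skeleta $\sE^{(b)}$. Let $F^1_b$ and $F^2_b$ be the images in $H_*(\Pi;M)$ of the homology of
\[
C_*(\sE^{(b)}\times\sE)\otimes_\Pi M\quad\text{and}\quad C_*(\sE\times\sE^{(b)})\otimes_\Pi M,
\]
where $C_*$ denotes normalized chains. Both are zero for $b<0$, and $w_*$ exchanges them. Write $c=\cores_\Pi^\Gamma$.

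\begin{lem}\label{lem:filt}
We have
\[
c(F^1_b)\subseteq\bigoplus_{i\le b}H_i(\Sigma_p;B^{\otimes p})\qquad\text{and}\qquad c(F^2_b)\subseteq H_*(\Sigma_p;B_{\le b}^{\otimes p}).
\]
The second inclusion is an equality in heights greater than $pb$.
\end{lem}

\begin{proof}
The map $c$ is induced by $\mathrm{id}\times\mathrm{diag}\colon\sE\times\sE\to\sE\times\sE^p$. The first inclusion therefore follows from the last part of Lemma \ref{lem:tame}.

Let $X_b=C_*(\sE^{(b)})\otimes_{\Sigma_p}Y$. The image of $H_*X_b$ in $B$ is $B_{\le b}$. By tameness, the image of $H_*D_pX_b$ in $H_*(\Gamma;M)$ is $H_*(\Sigma_p;B_{\le b}^{\otimes p})$. It remains to show that
\begin{equation}\label{eq:diag}
C_*(\sE\times\sE^{(b)})\otimes_\Pi M\to C_*\bigl(\sE\times(\sE^{(b)})^p\bigr)\otimes_\Gamma M\simeq D_pX_b
\end{equation}
is surjective on homology in heights greater than $pb$.

Let $\mathsf D\subseteq(\sE^{(b)})^p$ consist of the tuples whose entries lie in a single $\Sigma_p$-orbit. Then $\mathsf D=\Gamma\times_\Pi\sE^{(b)}$, so the source of \eqref{eq:diag} is $C_*(\sE\times\mathsf D)\otimes_\Gamma M$. The stabilizer in $\Gamma$ of a simplex outside $\mathsf D$ embeds in the quotient $\Sigma_p$ of $\Gamma$ and contains no element mapping to a $p$-cycle. So it has order prime to $p$. Thus $C_*((\sE^{(b)})^p,\mathsf D)$ is a complex of projective $\F\Gamma$-modules in degrees at most $pb$. Tensoring it with $C_*(\sE)$ does not change its chain homotopy type. Hence the cone of \eqref{eq:diag} has no homology above height $pb$.
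\end{proof}

\begin{prop}[Adem relations]\label{prop:adem}
For $a,b\geq1$, the image of $Q_aQ_bV$ in $H_*D_{p^2}V$ is contained in the image of
\[
S^pB\ \oplus\bigoplus_{1\le i\le b}Q_iS^pV\ \oplus\bigoplus_{1\le i\le b,\ j\geq1}Q_iQ_jV.
\]
\end{prop}

\begin{proof}
Since $a+pb>pb$, Lemma \ref{lem:filt} gives $Q_aQ_bV\subseteq c(F^2_b)$. The element $w$ acts trivially on $H_*(\Sigma_{p^2};M)$, so $F^2_b$ and $F^1_b$ have the same image there. Now apply the first inclusion of Lemma \ref{lem:filt}.
\end{proof}

The second estimate concerns the natural endomorphism $R=c\circ w_*\circ\tr^\Gamma_\Pi$ of the functor $H_*D_\Gamma$.

\begin{prop}\label{prop:R}
For $a,b\geq0$ we have $R(Q_aQ_bV)\subseteq H_*(\Sigma_p;B_{\le a-1}^{\otimes p})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:filt}, it suffices to show that $\tr(Q_aQ_bV)\subseteq F^1_{a-1}$. The transfer from $\Gamma$ to $\Pi$ is obtained by taking $\Sigma_p$-homotopy orbits of the chain-level transfer $t$ from $(\Sigma_p)^p$ to its diagonal subgroup. It therefore induces a map of Hochschild--Serre spectral sequences, given on $E^2$ by $H_*(\Sigma_p;t_*)$. The Hochschild--Serre filtration of the target is $F^1$. The object $Q_aQ_bV$ lies in filtration $a$ and is represented in $H_a(\Sigma_p;(Q_bV)^{\otimes p})$. So it is enough to show that $t_*$ vanishes on $(Q_bV)^{\otimes p}\subseteq B^{\otimes p}$.

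First transfer from the last $p-1$ factors to their diagonal. This maps $(Q_bV)^{\otimes p}$ into $Q_bV\otimes H_*(\Sigma_p;Y')$, where $Y'=Y^{\otimes(p-1)}$. It remains to transfer from $\Sigma_p\times\Sigma_p$ to its diagonal. Let $\varepsilon\colon C_*(\sE)\to\F$ be the augmentation. Composed with the equivalence of resolutions $\varepsilon\otimes\mathrm{id}\colon C_*(\sE)\otimes C_*(\sE)\to C_*(\sE)$, this last transfer is
\[
(e\otimes y)\otimes(e'\otimes y')\mapsto\pm\,\varepsilon(e)\,e'\otimes\nu(y)\otimes y'.
\]
It vanishes if $e$ has positive degree or $\nu(y)=0$. These two cases cover $b>0$ and $b=0$.
\end{proof}

\section{The homology of free $E_\infty$-algebras}\label{s:infty}

Let $V$ be a graded object. The diagonal of the little disks operad makes $E_nV\otimes E_nV$ an $E_n$-algebra. The map $v\mapsto v\otimes1+1\otimes v$ then induces a coproduct $\Delta$ on $H_*E_nV$, which is a map of algebras. For $n=\infty$ its components are the transfers from $\Sigma_{a+b}$ to $\Sigma_a\times\Sigma_b$. We first determine its primitives.

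\subsection{Primitives}
For $G\le\Sigma_k$, let $P^G\subseteq H_*D_GV$ be the intersection of the kernels of the transfers to all intransitive subgroups of $G$. Then $P_k:=P^{\Sigma_k}$ is the object of primitives of charge $k$, and $P_1=V$. Transfers and conjugations preserve these subobjects. So do corestrictions, by the double coset formula. If a Sylow $p$-subgroup of $G$ is intransitive, then $P^G=0$. Write $Q=\bigoplus_{i\geq0}Q_i$.

\begin{lem}\label{lem:wreath}
We have $P^{G\wr\Sigma_p}=QP^G$ inside $H_*D_p(D_GV)$.
\end{lem}

\begin{proof}
Under \eqref{eq:Dp}, the transfer to $G^p$ is $\nu$ on $S^p$ and zero on the $Q_i$ with $i\geq1$. Its kernel is thus $QH_*D_GV$. For $J\le G$, the transfer to $J\wr\Sigma_p$ is $D_p(\tr^G_J)$, and it restricts on this kernel to $Q(\tr^G_J)$. Since $Q$ is exact, $QP^G$ is the common kernel of the transfers to $G^p$ and to the groups $J\wr\Sigma_p$ with $J$ intransitive.

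These subgroups are intransitive. The transfer to a Sylow subgroup is injective, so it remains to see that every intransitive $p$-subgroup of $G\wr\Sigma_p$ is conjugate into one of them. If such a subgroup is not in $G^p$, it permutes the $p$ blocks transitively. One of its orbits then meets the blocks in $G$-translates of a single nonempty proper subset of $\{1,\dots,k\}$. After conjugation by an element of $G^p$, the subgroup lies in $J\wr\Sigma_p$, where $J$ is the stabilizer of that subset.
\end{proof}

Let $k$ be a power of $p$. Corestriction and transfer now give maps
\[
\theta\colon QP_k\to P_{pk},\qquad\tau\colon P_{pk}\to QP_k.
\]
The first is the operation of Section \ref{s:DL}, and it is surjective by (S2). If $k$ is not a power of $p$, then $P_k=0$. Since $S(V)$ is the part of $H_*E_\infty V$ of height zero, we obtain the following.

\begin{cor}\label{cor:primS}
The primitives of $S(V)$ are the image of $\bigoplus_{s\geq0}Q_0^sV\to S(V)$. \qed
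\end{cor}

\begin{lem}\label{lem:mackey}
If $k=pl$ is a power of $p$, then
\[
\tau\theta=\mathrm{id}+Q(\theta)\circ R\circ Q(\tau)\quad\text{on }QP_k.
\]
Moreover, $R(Q_aQ_bP_l)\subseteq\bigoplus_{i>a}Q_iQP_l$ whenever $a\le b$.
\end{lem}

\begin{proof}
Apply the double coset formula to $\Sigma_k\wr\Sigma_p\le\Sigma_{pk}$. A double coset is a relative position of two partitions into $p$ blocks of size $k$. Its term vanishes on $QP_k$ unless the common stabilizer of the two partitions contains a transitive $p$-group. In that case the nonempty intersections of blocks have equal size, and their number is $p$ or $p^2$. If it is $p$, the partitions coincide and the term is the identity. If it is $p^2$, the common stabilizer is $\Sigma_l\wr\Pi$ and the double coset is represented by $w$. Factoring the transfer and corestriction through $\Sigma_l\wr\Gamma$ gives the second term. Here $R$ is evaluated on $D_lV$, which by tameness may be replaced by its homology.

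By naturality, it suffices to prove the last assertion with an arbitrary graded object $V$ in place of $P_l$. The map $R$ preserves $P^\Gamma=QQV$. The projection $B\to B_{\le a-1}$ induces an idempotent on $H_*(\Sigma_p;B^{\otimes p})$. It fixes $R(Q_aQ_bV)$ by Proposition \ref{prop:R}, and it acts on $QQV$ as the projection onto the $Q_iQ_jV$ with $j<a$. So $R(Q_aQ_bV)$ lies in the sum of the $Q_iQ_jV$ with $j<a$ and $i+pj=a+pb$. If $a\le b$, these conditions force $i>a$.
\end{proof}

\begin{prop}\label{prop:indep}
The map $\bigoplus_IQ_IV\to H_*E_\infty V$ given by the $\theta_I$ is injective, where $I$ ranges over all sequences $0\le i_1\le\dots\le i_r$.
\end{prop}

\begin{proof}
Sequences of different lengths land in different charges, so we induct on $r$. The case $r=0$ is clear. For $r\geq1$ write $I=(a,I')$ and $k=p^{r-1}$. We claim that
\begin{equation}\label{eq:triang}
\tau\theta_I-Q_a(\theta_{I'})\quad\text{has image in}\quad\bigoplus_{i>a}Q_iP_k.
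\end{equation}
For $r=1$ the difference is zero. For $r\geq2$ it is $Q(\theta)\circ R\circ Q_a(\tau\theta_{I'})$ by Lemma \ref{lem:mackey}. By \eqref{eq:triang} for $I'$, the map $\tau\theta_{I'}$ lands in the sum of the $Q_bP_{k/p}$ with $b\geq i_2\geq a$. The second part of Lemma \ref{lem:mackey} proves the claim.

Now group the sequences by their first entry $a$. By \eqref{eq:triang}, the composite with $\tau$ is triangular. Its diagonal entry at $a$ is $Q_a$ applied to the map $\bigoplus_{I'}Q_{I'}V\to P_k$, where $I'$ ranges over the nondecreasing sequences of length $r-1$ with entries at least $a$. This is injective by induction and exactness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $n=\infty$}\label{ss:proofinfty}
For any $n$, put
\[
\Wt_nV=\bigoplus_{r\geq0}\ \bigoplus_{0\le i_1\le\dots\le i_r<(n-1)(p-1)}Q_I\cL_nV,
\]
and let $W_nV$ be the sum of the terms with no entry equal to $0$. Thus $\Wt_nV=\bigoplus_{s\ge0}Q_0^sW_nV$. For $n=\infty$, the operations and the product define a map of algebras
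\[
\Psi\colon S(W_\infty V)\to H_*E_\infty V.
\]
By Corollary \ref{cor:tame} we have $H_*E_\infty X=H_*E_\infty(H_*X)$, both being the same quotient algebra of $H_*E_\infty Z$. So it suffices to show that $\Psi$ is an isomorphism.

\emph{Injectivity.} Since $W_\infty V$ maps to primitives, $\Psi$ commutes with coproducts. If its kernel is nonzero, then the part of the kernel of least charge is primitive. By Corollary \ref{cor:primS}, the primitives of $S(W_\infty V)$ are the image of $\Wt_\infty V$. The composite $\Wt_\infty V\to H_*E_\infty V$ is injective by Proposition \ref{prop:indep}. Hence the kernel is zero.

\emph{Surjectivity.} Write $A_k=H_*D_kV$. The operations preserve decomposables. Indeed, $\theta$ maps $Q_i(A_a\otimes A_b)$ through the homology of $(\Sigma_a\times\Sigma_b)\wr\Sigma_p$, which is conjugate into $\Sigma_{pa}\times\Sigma_{pb}$. By (S1), $A_k$ is decomposable if $k>1$ is not a power of $p$. By (S2), if $k=pl$ is a power of $p$, then $A_k$ is a quotient of $S^pA_l\oplus\bigoplus_{i\geq1}Q_iA_l$. By induction, $H_*E_\infty V$ is generated as an algebra by the images of the $Q_IV$, where $I$ ranges over all sequences of positive integers.

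Suppose $I=(I',a,b,I'')$ with $a>b$. Apply Proposition \ref{prop:adem} to $Q_{I''}V$, using the tameness of $H_*D_{p^2}$, and then apply $\theta_{I'}$. Modulo decomposables, the image of $Q_IV$ lies in the sum of the images for the sequences $(I',i,j,I'')$ with $1\le i\le b<a$ and $j\ge1$. These are lexicographically smaller than $I$. By induction, the nondecreasing sequences generate. \qed

\section{Primitives in tensor algebras}\label{s:prim}

For finite $n$ we need a restricted Poincar\'e--Birkhoff--Witt theorem for tensor algebras. Related results are in \cite[\S7]{Etingof}; we prove the form that we use. Let $\Sb^kV$ be the image of the norm $\nu\colon S^kV\to V^{\otimes k}$, and put $\Sb(V)=\bigoplus_k\Sb^kV$.

\begin{lem}\label{lem:norm}
The kernel of $S(V)\to\Sb(V)$ is the ideal generated by $Q_0V$. In particular, $\Sb(V)$ is a Hopf algebra and $\Sb(V\oplus V')=\Sb(V)\otimes\Sb(V')$.
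\end{lem}

\begin{proof}
The kernel of the norm of a group $G$ on coinvariants is $\widehat H_0(G;-)$. Corestriction preserves it, and is surjective on it from a subgroup of index prime to $p$. Also $\ker(\nu\otimes\nu')=\ker(\nu\otimes\mathrm{id})+\ker(\mathrm{id}\otimes\nu')$, since $\otimes$ is exact. So the kernel in question is an ideal containing $Q_0V$. We prove the reverse inclusion in $S^kV$ by induction on $k$. By (S1) and (S2), it suffices to consider the kernel of the norm of $\Sigma_l\wr\Sigma_p$, where $k=pl$ and $l>1$.

This norm is the composite $S^pS^lV\to S^p\Sb^lV\to(\Sb^lV)^{\otimes p}$. The kernel of the first map lands in the ideal by induction. The kernel of the second is $Q_0\Sb^lV$, which is a quotient of $Q_0(V^{\otimes l})$. Finally, $Q_0(V^{\otimes l})\to S^kV$ factors through corestriction from the diagonal $\Sigma_p$ to $(\Sigma_p)^l$. It therefore factors through $\ker(\nu^{\otimes l})\subseteq(S^pV)^{\otimes l}$, which maps into the ideal.
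\end{proof}

\begin{prop}\label{prop:pbw}
Let $U$ be a graded object and $P=\Prim T(U)$. Let $F_j\subseteq T(U)$ be the image of $\bigoplus_{i\le j}P^{\otimes i}$ under multiplication.
\begin{enumerate}
\item The associated graded Hopf algebra is $\Sb(P)$.
\item The functor $\Prim T$ preserves monomorphisms and epimorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
Commutators of primitives are primitive, so there is a surjection of Hopf algebras $\gamma\colon S(P)\to\operatorname{gr}T(U)$. The iterated reduced coproduct $T(U)\to T(U)^{\otimes j}$ kills $F_{j-1}$, and its composite with $\gamma$ is the norm on $S^jP$. Thus $\ker\gamma\subseteq\ker\nu$. By Lemma \ref{lem:norm}, (i) will follow once we show that $\gamma(Q_0P)=0$.

Regard $\F\Sigma_p$ as the space of multilinear associative words in $p$ letters, with $\Sigma_p$ permuting the letters. Let $J$ be its augmentation ideal. By the classical Poincar\'e--Birkhoff--Witt theorem, $J$ is spanned by products of fewer than $p$ Lie words. Moreover, $J/\mathrm{Lie}(p)$ is filtered by modules induced from the stabilizers of set partitions with more than one and fewer than $p$ blocks. These stabilizers have order prime to $p$. Hence $J=\mathrm{Lie}(p)\oplus J'$ with $J'$ projective. Under the isomorphisms
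\[
P^{\otimes p}=\F\Sigma_p\otimes_{\Sigma_p}P^{\otimes p}\cong(\F\Sigma_p\otimes P^{\otimes p})^{\Sigma_p},
\]
the norm of $P^{\otimes p}$ is induced by the augmentation. Its kernel is therefore
\[
(J\otimes P^{\otimes p})^{\Sigma_p}=(\mathrm{Lie}(p)\otimes P^{\otimes p})^{\Sigma_p}\oplus(J'\otimes_{\Sigma_p}P^{\otimes p}).
\]
The first summand is primitive in $T(P)$, since the reduced coproduct is induced by a map of free $\F\Sigma_p$-modules which kills $\mathrm{Lie}(p)$. So the Hopf algebra map $T(P)\to T(U)$ sends it into $F_1$. The second summand is sent into $F_{p-1}$. As $Q_0P$ is the image of this kernel in $S^pP$, we have proved (i).

Monomorphisms are clearly preserved. Let $U\to U'$ be an epimorphism, and let $P'$ and $F'_j$ be the images of $P$ and $F_j$ in $T(U')$. The filtration $F'$ is exhaustive. Its associated graded is a quotient of $S(P')$ in which $Q_0P'$ vanishes, because $Q_0P\to Q_0P'$ is surjective. As above, it equals $\Sb(P')$, and the reduced coproduct to $T(U')^{\otimes j}$ is injective on $F'_j/F'_{j-1}$. So all primitives of $T(U')$ lie in $F'_1=\one\oplus P'$, and hence in $P'$.
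\end{proof}

\section{The homology of free $E_n$-algebras}\label{s:finite}

In this section $2\le n<\infty$ and $m=n-1$. We use Cohen's calculation of the homology of ordered configuration spaces \cite[III]{CLM}: $H_*\cO_n$ is the Poisson operad with bracket of degree $m$. Thus $H_*\cO_n(k)$ is the multilinear part of the free commutative algebra on a free Lie algebra. It is a direct sum over the set partitions of $\{1,\dots,k\}$, and a partition with $j$ blocks contributes in degree $m(k-j)$.

\subsection{A cosimplicial model}
Let $K=\Delta^m/\partial\Delta^m$, and let $\widetilde K_q$ be its set of $q$-simplices other than the base point. A coaugmented cocommutative coalgebra $C$ gives a cosimplicial object $C^K\colon q\mapsto C^{\otimes\widetilde K_q}$, whose structure maps come from the coproduct, counit and coaugmentation. We write $N$ for normalization, with cosimplicial degree counted negatively in the total degree.

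Apart from the summand $\one$, the complex $NC^K$ vanishes in cosimplicial degrees below $m$. Its differential in degree $m$ sends $x$ to $\sum_{i=1}^m(-1)^i(\overline\Delta x)_{i-1,i}$, where the reduced coproduct $\overline\Delta x$ is placed in the factors numbered $i-1$ and $i$ of $C^{\otimes(m+1)}$. Hence
\begin{equation}\label{eq:bottom}
H^m(NC^K)=\Prim C.
\end{equation}

The next lemma is a form of the known description of $E_n$ by iterated bar constructions; compare \cite{Fresse2}.

\begin{lem}\label{lem:model}
For a graded object $V$, the complex $E_n^kV$ is naturally chain homotopy equivalent to the charge $k$ part of $N(T(V[m])^K)$. Height $mk-q$ corresponds to cosimplicial degree $q$.
\end{lem}

\begin{proof}
For a pointed simplicial set $L$, let $L^{[k]}$ be the quotient of $L^{\wedge k}$ by the tuples with a repeated entry. For $L=S^1\wedge K$, its realization is the one-point compactification of the configuration space of $k$ ordered points in $\R^n$. Poincar\'e duality gives an equivalence of complexes of $\Sigma_k$-modules
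\[
\cO_n(k)\simeq\widetilde C^*(L^{[k]})[nk]\otimes\mathrm{sgn}^{\otimes n}.
\]
Regard $L^{[k]}$ as the diagonal of the bisimplicial set $q\mapsto(S^1\wedge K_q)^{[k]}$. For fixed $q$, this is a wedge of $k$-spheres, indexed by the ways to arrange $k$ letters into words on the lines $\R\times\widetilde K_q$. Its reduced cohomology lies in degree $k$. After the shift and the sign twist, it is the multilinear part of $T^{\otimes\widetilde K_q}$, where $T$ is the tensor algebra on letters of degree $m$. Merging two lines induces the dual of the shuffle product, which is the coproduct of $T$. Collapsing or adding a line induces the coaugmentation or the counit.

By the Eilenberg--Zilber theorem, $\cO_n(k)$ is thus quasi-isomorphic to the multilinear part of $NT^K$. The latter vanishes for $q>mk$. Both are bounded below complexes of projective $\F\Sigma_k$-modules, so they are chain homotopy equivalent. Now tensor over $\Sigma_k$ with $V^{\otimes k}$.
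\end{proof}

By \eqref{eq:bottom}, for $k\geq1$ the object $H_*E_n^kV$ vanishes above height $m(k-1)$, and its part of height $m(k-1)$ is the charge $k$ part $\cL^k_nV$ of $\cL_nV$. We identify $\cL_nV$ with this subobject of $H_*E_nV$. It is primitive, because the reduced coproduct in charge $k$ takes values in heights at most $m(k-2)$.

\subsection{The operations}

\begin{lem}\label{lem:split}
The complex of $\F\Sigma_p$-modules $\cO_n(p)$ is the direct sum of the modules $(H_j\cO_n(p))[j]$ for $0<j<m(p-1)$ and a complex $C$ of projectives. For an object $M$ with $\Sigma_p$-action in any coefficient category, the map $H_i(C\otimes_{\Sigma_p}M)\to H_i(\Sigma_p;M)$ is an isomorphism for $i<m(p-1)$ and is surjective for $i=m(p-1)$.
\end{lem}

\begin{proof}
For $0<j<m(p-1)$, the module $H_j\cO_n(p)$ is a sum of modules induced from stabilizers of nontrivial set partitions. So it is projective, and hence injective. It therefore lifts to the cycles, and the projection from the cycles to it extends to all chains. This splits it off. The cone of $C\to\cO_\infty(p)$ is a bounded below complex of projectives with no homology in degrees at most $m(p-1)$, which gives the last assertion.
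\end{proof}

For a graded object $V$ we thus have
\[
H_*(C\otimes_{\Sigma_p}V^{\otimes p})=S^pV\oplus\bigoplus_{0<i<m(p-1)}Q_iV\ \oplus\cL_n^pV.
\]
By Proposition \ref{prop:pbw}(ii) and Lemma \ref{lem:tame}, the corresponding functor of complexes is tame. So every $E_n$-algebra $A$ has natural operations
\[
\theta\colon Q_i(H_*A)\to H_*A\qquad(0\le i<m(p-1)),
\]
which agree with those of Section \ref{s:DL} on $E_\infty$-algebras. Applying them to $\cL_nV$ gives maps
\[
\Theta_V\colon\Wt_nV\to H_*E_nV,\qquad\Psi\colon S(W_nV)\to H_*E_nV.
\]

\subsection{Injectivity}

\begin{prop}\label{prop:inj}
The map $\Psi$ is injective.
\end{prop}

\begin{proof}
On primitives, $\Delta$ is the sum of the two maps induced by the inclusions $E_nV\to E_nV\otimes E_nV$. All three come from maps of $E_n$-algebras, and $Q_i$ is additive. So the operations preserve primitives, and $\Psi$ commutes with coproducts. As in Section \ref{ss:proofinfty}, it now suffices to show that $\Theta_V$ is injective. We prove this in charge $k$ by induction on $k$, for all graded objects at once.

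Let $V_1,V_2$ be graded objects, and put $V_3=\bigoplus_{j\geq0}(V_1^{\otimes j}\otimes V_2)[mj]$. Choose cycles in $\cO_n(j+1)$ representing the brackets $[x_1,[x_2,\dots,[x_j,y]\dots]]$. They give a map of $E_n$-algebras $E_nV_3\to E_n(V_1\oplus V_2)$. A point of the space of two little disks then gives a chain map
\begin{equation}\label{eq:lazard}
E_nV_1\otimes E_nV_3\to E_n(V_1\oplus V_2).
\end{equation}
Its part of charge $a$ in $V_1$ and $b$ in $V_2$ is obtained by tensoring a map of bounded below complexes of free $\F[\Sigma_a\times\Sigma_b]$-modules with $V_1^{\otimes a}\otimes V_2^{\otimes b}$. Lazard's elimination theorem \cite[Chapter 0]{Reut} says that the free Lie algebra on letters $x$ and $y$ is the direct sum of the free Lie algebra on the letters $x$ and the free Lie algebra on the above brackets. Together with Cohen's calculation, it shows that this map of complexes of modules is a quasi-isomorphism. It is then a chain homotopy equivalence, and so is \eqref{eq:lazard}.

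In total charge $k$, a product of classes of positive charge from both factors of \eqref{eq:lazard} has height at most $m(k-2)$. Comparing the parts of height $m(k-1)$ gives $\cL_n(V_1\oplus V_2)=\cL_nV_1\oplus\cL_nV_3$. Hence
\[
\Wt_n(V_1\oplus V_2)=\Wt_nV_1\oplus\Wt_nV_3,
\]
compatibly with the maps $\Theta$. Let $a+b=k$ with $a,b>0$. The part of $\Wt_n(V_1\oplus V_2)$ of charges $(a,b)$ lies in the part of $\Wt_nV_3$ of charge $b<k$ with respect to $V_3$. By induction and \eqref{eq:lazard}, $\Theta_{V_1\oplus V_2}$ is injective on it.

Now take $V_1=V_2=V$, with diagonal $\delta\colon V\to V\oplus V$. By naturality, the charge $k$ part of $\ker\Theta_V$ is killed by the components of $\Wt_n(\delta)$ of positive charge in both variables. For $j\geq2$, the component of $\cL_n^j(\delta)$ of charges $(j-1,1)$ is injective, since it is a restriction of the corresponding injective map of tensor powers. It stays injective after applying $Q_I$. So the kernel lies in the sum of the terms $Q_I\cL_n^1V=Q_IV$. This sum injects even into $H_*E_\infty V$, by Proposition \ref{prop:indep}.
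\end{proof}

\subsection{An upper bound}
We use the Eilenberg--Zilber operad of Hinich--Schechtman \cite{HS}. It provides an $E_\infty$-operad $\mathcal E$ and natural quasi-isomorphisms
\[
\mathcal E(k)\otimes NY_1\otimes\dots\otimes NY_k\to N(Y_1\otimes\dots\otimes Y_k)
\]
for cosimplicial objects $Y_i$, which are equivariant and compatible with composition. They are linear combinations of cosimplicial operators, so they make sense in $\cC$. In particular, the normalization of a cosimplicial commutative algebra is an $E_\infty$-algebra. Changing the $E_\infty$-operad affects neither the homology of free algebras nor the operations.

\begin{lem}\label{lem:cosimp}
Let $Y$ be a cosimplicial graded object with $N^qY=0$ for large $q$. The map of $E_\infty$-algebras $\pi\colon E_\infty(NY)\to N\Sb(Y)$ extending the identity of $NY$ is surjective on homology.
\end{lem}

\begin{proof}
We begin with charge $p$. For a graded object $V$, let $\Phi V$ be the kernel of the surjective chain map $D_pV\to\Sb^pV$. Its homology in height $i\geq0$ is $Q_iV$. Applying these functors in each cosimplicial degree, we get an exact sequence
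\[
0\to N\Phi Y\to ND_pY\to N\Sb^pY\to0.
\]
The Eilenberg--Zilber map identifies $\pi$, on homology, with the second arrow. So we must show that $H_*N\Phi Y\to H_*ND_pY$ is injective. Grade these complexes cohomologically, by cosimplicial degree minus height. Since the $Q_i$ are exact, there is a spectral sequence converging to the cohomology of $N\Phi Y$ whose second page consists of the objects $Q_iH^q(NY)$, $i\ge0$, in degree $q-i$.

Suppose first that $NY$ is concentrated in one degree $q$. Then $N\Phi Y$ has no cohomology above degree $q$, and $N\Sb^pY$ vanishes below degree $q$. So the connecting map is zero, as required.

In general, let $Y_q$ be the cosimplicial object whose normalization is $N^qY$ modulo coboundaries, placed in degree $q$. The map $Y\to\bigoplus_qY_q$ is injective on cohomology. So the second page for $Y$ injects into the sum of the second pages for the $Y_q$. The latter spectral sequences collapse. Hence so does the former, and $H_*N\Phi Y\to\bigoplus_qH_*N\Phi Y_q$ is injective. By the first case, its composite to $\bigoplus_qH_*ND_pY_q$ is injective. This composite factors through $H_*ND_pY$, which settles charge $p$.

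Now we induct on the charge $k$; charges $0$ and $1$ are trivial. If $G\le\Sigma_k$ has index prime to $p$, then $\Sb^kV$ is a natural retract of the image of the norm of $G$ on $V^{\otimes k}$. Indeed, it is contained in that image, and the sum over $\Sigma_k/G$ acts on it by the index. So in cases (S1) and (S2) the multiplication maps
\[
\Sb^aY\otimes\Sb^bY\to\Sb^kY\qquad\text{and}\qquad\Sb^p\Sb^lY\to\Sb^kY
\]
are split epimorphisms of cosimplicial objects. In the first case we conclude by the K\"unneth formula. In the second case, each map in
\[
D_pD_l(NY)\to D_p(N\Sb^lY)\to N\Sb^p\Sb^lY\to N\Sb^kY
\]
is surjective on homology. For the first map this follows from induction and tameness, and for the second from the charge $p$ case applied to $\Sb^lY$. The composite factors through $\pi$.
\end{proof}

\begin{prop}\label{prop:bound}
The object $H_*E_n^kV$ has a finite filtration whose associated graded is a subquotient of the charge $k$ part of $S(W_nV)$.
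\end{prop}

\begin{proof}
Let $P=\Prim T(V[m])$, and let $Y$ be the cosimplicial object $q\mapsto P^{\oplus\widetilde K_q}$ of reduced cochains on $K$ with coefficients in $P$. Then $NY=\cL_nV$, in cosimplicial degree $m$. By Proposition \ref{prop:pbw} and Lemma \ref{lem:norm}, $T(V[m])^K$ has a filtration, finite in each charge, with associated graded $\Sb(P)^K=\Sb(Y)$. By Lemma \ref{lem:model}, it suffices to show that $H_*N\Sb(Y)$ is a quotient of $S(W_nV)$, compatibly with charge.

By Lemma \ref{lem:cosimp} and the case $n=\infty$ of Theorem \ref{thm:main}, the algebra $H_*N\Sb(Y)$ is generated by the images of the $Q_I\cL_nV$ with $0<i_1\le\dots\le i_r$. The image of $Q_i\cL_nV$ lies in $H^{pm-i}(N\Sb^pY)$. This vanishes if $pm-i<m$. It also vanishes if $pm-i=m$, by \eqref{eq:bottom}, because the iterated reduced coproduct embeds $\Sb^pP$ in $P^{\otimes p}$. So the terms with $i_r\geq m(p-1)$ map to zero, and the remaining terms form $W_nV$.
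\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for finite $n$}
Let $\cC$ be locally finite. If $V$ has finite total length, then so does $S(W_nV)$ in each positive charge. By Propositions \ref{prop:inj} and \ref{prop:bound}, in each positive charge $\Psi$ is a monomorphism whose target has length at most that of its source. It is therefore an isomorphism. Both sides commute with filtered colimits, so $\Psi$ is an isomorphism for every graded object $V$.

By Corollary \ref{cor:tame} and Proposition \ref{prop:pbw}(ii), the functor $V\mapsto S(W_nV)$ preserves monomorphisms and epimorphisms. Lemma \ref{lem:tame} now shows that $H_*E_n$ is tame. So \eqref{eq:tame} gives a natural isomorphism of algebras $H_*E_nX\cong H_*E_n(H_*X)$ for every complex $X$. \qed

\section{Necessity of Frobenius exactness}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Sufficiency is Theorem \ref{thm:main}. Conversely, suppose that $H_*E_nX$ is naturally a functor of $H_*X$. A map which is zero on homology then induces the same map on $H_*E_n$ as the zero map. In particular it induces zero on $H_*E^p_n$.

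Let $0\to V'\to V\to V''\to0$ be an exact sequence of graded objects. Let $X$ be the total complex of $V\to V''$, with $V$ in auxiliary degree $0$ and $V''$ in auxiliary degree $-1$. Then $V'\to X$ is a quasi-isomorphism, and the inclusion $f\colon V''[-1]\to X$ is zero on homology. Let $H_{(d)}D_p$ denote the part of $H_*D_p$ in which the auxiliary degree and the degree in the resolution add up to $d$.

The complex $X^{\otimes p}$ has a filtration with subcomplex $V''[-1]^{\otimes p}$ and top quotient $V^{\otimes p}$. The other layers are induced from subgroups of order prime to $p$ and have negative auxiliary degree. So for $d\geq0$ we have an exact sequence
\[
H_{(d)}D_p(V''[-1])\xrightarrow{\ f_*\ }H_d(\Sigma_p;V'^{\otimes p})\to H_d(\Sigma_p;V^{\otimes p}).
\]
The first term has height $d+p$. If $d+p\le(n-1)(p-1)$, it lies in the image of $H_*E_n^p(V''[-1])$ by Lemma \ref{lem:split}. Then $f_*=0$, and the second map is injective.

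If $n=\infty$, this shows that $Q_d$ preserves monomorphisms for all $d\geq1$, and hence for all $d$ by periodicity. By \eqref{eq:les}, all the $Q_d$ are exact. If $n\geq3$, we may take $d=0$, and we find that $S^p$ preserves monomorphisms. For a symmetric tensor category this implies (F1).
\end{proof}

\section{A basis for rank one coefficients}

We finish by making Theorem \ref{thm:main} explicit in the setting of \cite{Bernard}, with $p$ odd. The category of $\F_\varphi$-modules in functors from $\mathsf G$ to vector spaces is semisimple, and its simple objects are invertible \cite[\S3]{Bernard}. So it is a locally finite, Frobenius exact coefficient category.

A basis element $x$ of bidegree $(g,d)$ spans an invertible graded object. The symmetry of its square is the sign $q(x)=(-1)^d\varphi(\beta_{g,g})$, where the symmetry $\beta_{g,g}$ of $\mathsf G$ is regarded as an automorphism of the unit. Recall that $H_i(\Sigma_p;-)$, with coefficients in the corresponding character, is one-dimensional if
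\begin{equation}\label{eq:parity}
i=j(p-1)-\epsilon\geq0\quad\text{with}\quad\epsilon\in\{0,1\},\quad(-1)^j=q(x),
\end{equation}
and is zero otherwise. In case \eqref{eq:parity} we write $\beta^\epsilon Q_{j(p-1)}x$ for a generator. It has bidegree $(g^p,pd+i)$ and sign $(-1)^\epsilon q(x)$.

Choose an ordered basis of $V=H_*X$. For $n=\infty$, let $\mathcal B$ be this basis. For finite $n$ and a Lyndon word $u$ in the basis, let $\lambda_u\in T(V[n-1])$ be its standard bracketing \cite{Reut}. Put $\mu_u=\lambda_u$ if $q(\lambda_u)=1$, and $\mu_u=\lambda_u^2$ otherwise. Let $\mathcal B$ be the set of all $\lambda_u$ and all $\mu_u^{p^s}$ with $s\geq0$, shifted down by $n-1$.

\begin{cor}\label{cor:rankone}
For $2\le n\le\infty$ and a complex $X$ of $\F_\varphi$-modules, $H_{*,*}(E_nX)$ is the free commutative algebra on the classes
\[
\beta^{\epsilon_1}Q_{j_1(p-1)}\cdots\beta^{\epsilon_r}Q_{j_r(p-1)}\,y\qquad(r\geq0,\ y\in\mathcal B)
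\]
in which every operation satisfies \eqref{eq:parity} and, if $r>0$,
\[
0<j_1,\qquad j_t\le j_{t+1}-\epsilon_{t+1}\quad(1\le t<r),\qquad j_r-\epsilon_r<n-1.
\]
\end{cor}

\begin{proof}
For finite $n$, the elements $\lambda_u$ and $\mu_u^{p^s}$ are primitive and have distinct leading words. They thus form a basis of a subobject $P'$ of $P=\Prim T(V[n-1])$. By unique factorization into Lyndon words, $\Sb(P')$ and $T(V[n-1])$ have the same finite length in each multidegree. Proposition \ref{prop:pbw} then forces $P'=P$. So $\mathcal B$ is a basis of $\cL_nV$.

Put $i_t=j_t(p-1)-\epsilon_t$. Condition \eqref{eq:parity} gives $j_t\equiv j_{t+1}-\epsilon_{t+1}\pmod2$. Given this, $i_t\le i_{t+1}$ is equivalent to $j_t\le j_{t+1}-\epsilon_{t+1}$. The other two inequalities say that $0<i_1$ and $i_r<(n-1)(p-1)$.
\end{proof}

For $n=\infty$, these inequalities are the excess and admissibility conditions of \cite[\S7]{Bernard} in lower indexing, so we recover Bernard's theorem.

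\begin{rem}\label{rem:braided}
In a braided category, the homology of the free $E_2$-algebra on $V$ is $\bigoplus_kH_*(\mathrm{Br}_k;V^{\otimes k})$, where $\mathrm{Br}_k$ is the braid group. Even in rank one, it need not be generated by operations of bounded charge. The following example is an instance of Kharchenko's criterion for the existence of quantum Lie operations \cite{Khar}.

Give $\Z$-graded vector spaces the braiding $z^{ab}$ on grades $a$ and $b$, where $z\in\F^\times$ is not a root of unity. For $k\geq3$, let $V$ have a basis $x_1,\dots,x_k$ of grades $2,\dots,2,2-k$. The part of the homology that is multilinear in $s$ of the generators is the homology of the pure braid group on $s$ strands with coefficients in a character. The central full twist acts by $z^{4s(s-1)}$ if $x_k$ is not among these generators, and by $z^{4(s-1)(s-k)}$ if it is. So this homology vanishes for $1<s<k$. For $s=k$ the full twist acts trivially. The pure braid group is the product of the subgroup it generates with $\pi_1$ of the aspherical moduli space $M_{0,k+1}$, whose Euler characteristic is $\pm(k-2)!$. So the homology is nonzero. Its nonzero classes cannot be obtained from the $x_i$ by composing operations of charge less than $k$.
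\end{rem}

\end{document}
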